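\documentclass[doublecol]{epl2}

\usepackage{amsmath,amssymb,bm}

\newcommand{\eff}{_{\mathrm{eff}}}
\newcommand{\Bo}{\mathrm{Bo}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\ellipE}{E}
\DeclareMathOperator{\ellipK}{K}

\title{First-principles theory of periodic Korteweg-de Vries\\ solitons along a torus of fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{First-principles theory of KdV solitons along a torus of fluid}
\institute{}

\abstract{We derive from the three-dimensional Euler equations the periodic Korteweg-de Vries (KdV) equation for long waves along a torus of fluid, so far known only in an ad hoc form. For any axisymmetric groove, its coefficients follow from the static meniscus and from one Neumann problem, without expanding in the curvature. For a torus flattened by gravity, they are obtained in closed form. In particular, the effective surface tension of a nonwetting liquid is two thirds of the true one, and the critical Bond number in a shallow triangular groove is $\frac13(1+\frac73\kappa^2)$ for a small ratio $\kappa$ of half-width to radius. We also show that the groove shape can reverse the sign of the nonlinearity, so that the Bond number alone does not select the soliton profile. With finite-slope corrections and no fitting parameter, the theory recovers the empirical law for the soliton width, and gives the observed critical width to about 10\%.}

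\begin{document}

\maketitle

\section{Introduction}
The equation of Korteweg and de Vries (KdV)~\cite{Korteweg} describes solitons of elevation on shallow water, and solitons of depression when capillarity dominates~\cite{Falcon2002}. It has been extended to gravity waves in straight channels of arbitrary section~\cite{Peregrine1968,Fenton1973}, and long gravity waves have been studied in channel bends~\cite{Shi1998}. Solitons also travel along straight liquid cylinders lying in a nonwetting groove~\cite{Perrard2015}. For this geometry, Pham, Perrard and Le Doudic obtained the long-wave velocity~\cite{Pham2020}, computed the dispersion numerically, and proposed a KdV equation based on section-averaged equations~\cite{LeDoudic2021}.

A stable torus of fluid~\cite{Novkoski2021} adds curvature and periodicity to this problem. Novkoski, Pham and Falcon observed solitons along such a torus~\cite{Novkoski2022}, and described the displacement $\eta(\theta,t)$ of its outer border by
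\begin{align}\label{eq:kdv}
\eta_t+\Omega_0\left[\eta_\theta+\gamma\,\eta\eta_\theta+\beta\,\eta_{\theta\theta\theta}\right]=0\,,
\end{align}
with the ad hoc coefficients
\begin{align}\label{eq:adhoc}
\Omega_0^2&=\frac{g\widetilde W\sin\alpha}{R^2}\,,\qquad \gamma=\frac{5\chi^2}{4\widetilde W}\,,\nonumber\\
\beta&=\frac{\chi^2\widetilde W^2}{2R^2}\left[\frac16-\frac{\sigma_{\rm fit}}{\rho g\widetilde W^2\chi^4\sin\alpha}\right].
\end{align}
Here $R$ and $\alpha$ are the radius and slope angle of the triangular groove, $R_o$ is the outer radius of the torus, $\widetilde W=R_o-R$, $\chi=R_o/R$, $\rho$ is the density and $g$ is gravity. The tension $\sigma_{\rm fit}\simeq60$\,mN/m is inferred from measured linear waves, and the nonlinear term is adapted from the straight case. To our knowledge, eq.~\eqref{eq:kdv} has not been deduced from the equations of motion of a torus. One thus cannot tell whether eq.~\eqref{eq:adhoc} holds for another radius, liquid or groove.

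Here, we carry out this derivation. The general result is eq.~\eqref{eq:main}. It is made explicit for a flat torus in eqs.~\eqref{eq:flatO}--\eqref{eq:flatG}, and corrected for the finite groove slope in eq.~\eqref{eq:final}. We use Luke's variational principle~\cite{Luke1967}, and the known idea that the KdV nonlinearity is encoded in a family of uniform states~\cite{Bridges2013}. The derivation is a systematic asymptotic expansion. We do not prove its convergence, and we report no new measurement.

\section{Physical setup}
An inviscid, incompressible liquid of surface tension $\sigma$ lies in an axisymmetric groove $z=b(r)$. Its contact lines move freely at the Young angle $\theta_Y$. The flow starts from rest, so that its potential $\phi$ is single valued. A meridian half-plane $\theta=\text{const}$ cuts the liquid along a section $D(\theta,t)$, bounded by a free curve $\Gamma$ and a wetted curve $\Gamma_w$. We write $\nabla=(\partial_r,\partial_z)$, $\dd A=\dd r\,\dd z$, and $s$ for the arc length.

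Let $V_t$ and $V_\theta$ be the normal displacements of $\Gamma$ per unit time and per unit angle. The area element of the free surface is $(r^2+V_\theta^2)^{1/2}\dd s\,\dd\theta$. The exact Lagrangian per radian thus reads
\begin{align}\label{eq:luke}
\mathcal L={}&-\rho\int_D\left[\phi_t+\frac{|\nabla\phi|^2}{2}+\frac{\phi_\theta^2}{2r^2}\right]r\,\dd A-U(D)\nonumber\\
&-\sigma\int_\Gamma\left[\sqrt{r^2+V_\theta^2}-r\right]\dd s\,,\\
U={}&\rho g\int_D zr\,\dd A+\sigma\int_\Gamma r\,\dd s-\sigma\cos\theta_Y\int_{\Gamma_w} r\,\dd s\,.\nonumber
\end{align}
Its variations give Laplace's equation, the kinematic and dynamic boundary conditions, and Young's law.

A torus at rest has a section $D_M$ that makes $U$ stationary at fixed volume per radian $M=\int_D r\,\dd A$. We denote its energy by $U_0(M)$, and derivatives with respect to $M$ by primes. The multiplier $P=U_0'$ is the hydrostatic pressure at $z=0$. We assume that $D_M$ depends smoothly on $M$, that the second variation of $U$ at fixed $M$ is positive, and that $P'>0$ (no long-wave Plateau--Rayleigh instability).

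Let $v(s)$ be the normal displacement of the static meniscus per unit increase of $M$, so that $\int_\Gamma vr\,\dd s=1$. We define on $D_M$
\begin{align}\label{eq:defs}
\Lambda&=\int_D\frac{\dd A}{r}\,,\qquad C=\sigma\int_\Gamma\frac{v^2}{r}\,\dd s\,,\nonumber\\
I&=\int_D|\nabla\Psi|^2\,r\,\dd A\,,
\end{align}
where $\Psi$ solves the Neumann problem
\begin{align}\label{eq:neumann}
\nabla\cdot(r\nabla\Psi)=\frac{1}{\Lambda r}\,,\quad
\partial_n\Psi\big|_\Gamma=v\,,\quad \partial_n\Psi\big|_{\Gamma_w}=0\,.
\end{align}
This problem is solvable, since the total source and the total flux both equal $1$. We fix the free constant by $\int_D\Psi\,\dd A/r=0$.

\section{Long-wave equation}
Let $w$ be the half-width of the torus, $\bar r$ its mean radius, $\kappa=w/\bar r$, and $k_\theta$ a typical azimuthal wave number. We take $w$ and the long-wave velocity as units, and $\mu=\kappa k_\theta$ as the small parameter. Derivatives with respect to $t$ and $\bar r\theta$ are $O(\mu)$, and the relative amplitude is $O(\mu^2)$. Curvature enters only through the bounded factor $r/\bar r$, which we leave unexpanded. We keep all terms of $\mathcal L$ up to $O(\mu^6)$.

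We write $D$ as the static section of same volume $M(\theta,t)$, deformed by a normal displacement $\xi$. We also split $\phi=\Phi(\theta,t)+\varphi$, with $\int_D\varphi\,\dd A/r=0$. The transverse velocity is of the order of $M_t$, hence $\varphi=O(\mu^3)$. Since $D_M$ is an equilibrium, $U(D)=U_0(M)+O(\xi^2)$. After integration by parts, the other terms linear in $\xi$ are $O(\mu^4\xi)$. Therefore $\xi=O(\mu^4)$, and it changes $\mathcal L$ only at $O(\mu^8)$. We can then set $V_t=vM_t$ and $V_\theta=vM_\theta$, and the last term of eq.~\eqref{eq:luke} becomes $-CM_\theta^2/2$.

The term in $\varphi_\theta^2$ is $O(\mu^8)$. So is the term in $\Phi_\theta\varphi_\theta$, because the constraint on $\varphi$ gives $\int_D\varphi_\theta\,\dd A/r=-\int_\Gamma\varphi V_\theta\,\dd s/r$. Up to a total time derivative, the remaining terms containing $\varphi$ are
\begin{align*}
\rho M_t\int_\Gamma\varphi\,vr\,\dd s-\frac\rho2\int_D|\nabla\varphi|^2r\,\dd A\,.
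\end{align*}
Under the constraint, they are stationary for $\varphi=M_t\Psi$, and then equal $\rho IM_t^2/2$. We are left with
\begin{align}\label{eq:reduced}
\mathcal L={}&-\rho M\Phi_t-\frac\rho2\Lambda(M)\Phi_\theta^2-U_0(M)\nonumber\\
&+\frac\rho2IM_t^2-\frac12CM_\theta^2+O(\mu^8)\,.
\end{align}
Let $q$ be the deviation of $M$ from its value at rest, where all coefficients are now evaluated, and let $J=\Phi_\theta$. The equations of motion read
\begin{align}\label{eq:boussinesq}
&q_t+(\Lambda J+\Lambda'qJ)_\theta=0\,,\quad J_t+\left(P'q/\rho+\mathcal R\right)_\theta=0\,,\nonumber\\
&\mathcal R=\frac{P''q^2}{2\rho}+\frac{\Lambda'J^2}{2}+Iq_{tt}-\frac{C}{\rho}q_{\theta\theta}\,.
\end{align}

We set $\Omega_0^2=\Lambda P'/\rho$ and $q^\pm=(q\pm\Lambda J/\Omega_0)/2$. At leading order, $q^\pm$ depends on $\theta\mp\Omega_0t$ only. At the next order,
\begin{align*}
q^+_t+\Omega_0q^+_\theta+\tfrac12\left(\Lambda'qJ+\Lambda\mathcal R/\Omega_0\right)_\theta=0\,.
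\end{align*}
Both $q^+$ and $q^-$ have zero mean on the circle, since the volume is conserved and the circulation vanishes. All terms containing $q^-$ thus average to zero at fixed $\theta-\Omega_0t$, and produce no secular effect. In the other terms, $q=q^+$, $J=\Omega_0q^+/\Lambda$ and $q_{tt}=\Omega_0^2q^+_{\theta\theta}$. With $\eta=R_o'q^+$, we obtain eq.~\eqref{eq:kdv} with
\begin{align}\label{eq:main}
\Omega_0^2&=\frac{\Lambda P'}{\rho}\,,\qquad
\gamma=\frac{1}{2R_o'}\left(\frac{3\Lambda'}{\Lambda}+\frac{P''}{P'}\right),\nonumber\\
\beta&=\frac12\left(\Lambda I-\frac{C}{P'}\right).
\end{align}
The wave $q^-$ independently obeys the mirror equation.

The velocity and the nonlinearity are thus purely static quantities, whereas dispersion results from a competition between transverse inertia and capillarity. Note that $k_\theta\geq1$ on a closed ring. Although the coefficients are exact in $\kappa$, the accuracy of eq.~\eqref{eq:kdv} therefore still requires a slender torus. Even then curvature cannot be dropped, since its $O(\kappa^2)$ effect on $\Omega_0$ is as large as the dispersion of the longest waves.

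As a check, consider a straight right-angled groove filled to a depth $H$, with $\sigma=0$. The solution of eq.~\eqref{eq:neumann} is proportional to the squared distance to the apex, which gives $R^2\Omega_0^2=gH/2$ and $2R^2\beta=H^2/6$. Both values agree with Kelland's exact relation $\omega^2=(gk/\sqrt2)\tanh(kH/\sqrt2)$~\cite{Lamb}.

\section{Soliton solutions}
The zero-mean cnoidal solutions of eq.~\eqref{eq:kdv} with $N_\theta$ crests are~\cite{Korteweg,Novkoski2022}
\begin{align}\label{eq:profile}
\eta&=A\left[\cn^2\Big(\frac{\theta-\Omega t}{\Delta\sqrt m}\Big|m\Big)-\langle\cn^2\rangle\right],\quad A\Delta^2=\frac{12\beta}{\gamma}\,,\\
\label{eq:velocity}
\frac{\Omega}{\Omega_0}&=1+\beta N_\theta^2\,\mathcal G\,,\quad
\mathcal G=\frac{4\ellipK^2}{\pi^2}\left(2-m-\frac{3\ellipE}{\ellipK}\right).
\end{align}
Here $\ellipK$ and $\ellipE$ are the complete elliptic integrals of parameter $m$, and periodicity imposes $N_\theta\Delta\sqrt m\ellipK=\pi$. The wave is an elevation ($A>0$) if $\beta\gamma>0$, and a depression if $\beta\gamma<0$. We now evaluate these coefficients.

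\section{Flat torus}
The tori of ref.~\cite{Novkoski2022} are wide compared to the capillary length $\ell_c=\sqrt{\sigma/(\rho g)}$, and their groove is shallow. We thus consider $\ell_c/w\ll1$, with groove slopes of order $\ell_c^2/w^2$, at fixed $\kappa<1$. The groove profile is otherwise arbitrary. The results of this section have a relative error $O(\ell_c/w)$.

The free surface is then a plateau at height $Z=P/(\rho g)$, bounded by two menisci at radii $r_o$ (outer) and $r_i$ (inner). Each one is close to the classical border of a puddle~\cite{deGennes},
\begin{align}\label{eq:meniscus}
Z-z=2\ell_c\sin\frac\psi2\,,\qquad \dd s=\frac{\ell_c\,\dd\psi}{2\sin(\psi/2)}\,.
\end{align}
The inclination $\psi$ runs from $0$ on the plateau to $\psi_e=\theta_Y-\alpha$ at the contact line, with $\alpha$ the local slope angle. We set $s_e=\sin(\psi_e/2)$, $c_e=\cos(\psi_e/2)$ and $h=2\ell_cs_e$.

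The axisymmetric Young--Laplace equation reads $\sigma(\dd\psi/\dd s\pm\sin\psi/r)=\rho g(Z-z)$, with the upper sign for the outer border. We multiply it by $\sin\psi\,\dd s=-\dd z$ and integrate across the border $j\in\{o,i\}$, to get
\begin{align*}
\frac{\rho g}{2}\left\{[Z-b(r_j)]^2-h^2\right\}=\pm\sigma\int\frac{\sin^2\psi}{r}\,\dd s\,.
\end{align*}
Linearizing the left-hand side, and using eq.~\eqref{eq:meniscus} on the right-hand side, we find
\begin{align}\label{eq:static}
P-\rho gh&=\rho gb(r_o)+\frac{\sigma\eff}{r_o}=\rho gb(r_i)-\frac{\sigma\eff}{r_i}\,,\\
\label{eq:sigma}
\sigma\eff&=\frac\sigma h\int\sin^2\psi\,\dd s=\frac{2\sigma}{3}\,\frac{1-c_e^3}{s_e}\,.
\end{align}
The product $h\sigma\eff$ is the line tension of a puddle border~\cite{deGennes}, and $\sigma\eff\to2\sigma/3$ for a nonwetting liquid.

When $M$ increases, the borders advance at the rates $a_o=r_o'$ and $a_i=-r_i'$. Differentiating eq.~\eqref{eq:static} gives $a_j=P'/(\rho g_j)$, with one effective gravity for each border,
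\begin{align}\label{eq:gj}
g_j=\pm g\frac{\dd b}{\dd r}(r_j)-\frac{\sigma\eff}{\rho r_j^2}\,,
\end{align}
which we take to be positive. We introduce
\begin{align*}
X_j=\frac{r_j}{g_j}\,,\quad X=X_o+X_i\,,\quad f_j=\frac{X_j}{X}\,,\quad L=\ln\frac{r_o}{r_i}\,.
\end{align*}
The volume balance $h(r_oa_o+r_ia_i)=1$ yields $P'=\rho/(hX)$ and $hr_ja_j=f_j$. We also have $\Lambda=hL$. Each border translates rigidly, so that $v=a_j\sin\psi$ and $C=h\sigma\eff\sum_ja_j^2/r_j$. The same tension $\sigma\eff$ thus governs the statics and the waves.

Finally, $\Psi$ depends only on $r$ at this order. By eq.~\eqref{eq:neumann}, the flux $Q=hr\Psi_r$ obeys $Q_r=1/(Lr)$, and runs from $-f_i$ to $f_o$. Hence $I=\int Q^2\dd r/(hr)=L(f_o^3+f_i^3)/(3h)$. Equation~\eqref{eq:main} becomes
\begin{align}
\Omega_0^2&=L/X\,,\label{eq:flatO}\\
\beta&=\frac{L^2}{6}\left(f_o^3+f_i^3\right)-\frac{\sigma\eff}{2\rho}\sum_j\frac{f_j}{g_jr_j^2}\,,\label{eq:flatB}\\
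\frac{\gamma}{g_o}&=\frac{3}{2L}\sum_j\frac{1}{g_jr_j}-\frac{1}{2X}\left[\frac{1}{g_o}\frac{\dd X_o}{\dd r_o}-\frac{1}{g_i}\frac{\dd X_i}{\dd r_i}\right].\label{eq:flatG}
\end{align}

For the triangular groove, $b=T|r-R|$ with $T=\tan\alpha$. We set $\ell\eff^2=\sigma\eff/(\rho gT)$, $\Bo=\ell\eff^2/w^2$ and $r_{o,i}=\bar r(1\pm\kappa)$. For small $\kappa$ at fixed $\Bo$, eq.~\eqref{eq:static} shows that the torus is pulled inwards,
\begin{align}\label{eq:shift}
\bar r\simeq R-\ell\eff^2/R\,.
\end{align}
Using $L\simeq2\kappa(1+\kappa^2/3)$, $gTX\simeq2\bar r(1+\Bo\,\kappa^2)$ and $f_{o,i}=(1\pm\kappa)/2+O(\kappa^3)$, we obtain
\begin{align}\label{eq:smallk}
\bar r^2\Omega_0^2&=gTw\left[1+\left(\tfrac13-\Bo\right)\kappa^2\right],\quad
\gamma=\frac{3}{2w}\left(1+\tfrac23\kappa^2\right),\nonumber\\
2\bar r^2\beta&=\frac{w^2}{3}\left(1+\tfrac{11}{3}\kappa^2\right)-\ell\eff^2\left[1+(1+\Bo)\kappa^2\right],
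\end{align}
with a relative error $O(\kappa^4)$ on each term. The constants $5/4$ and $1/6$ of eq.~\eqref{eq:adhoc} are thus replaced by $3/2$ and $1/3$. Moreover, the curvature corrections at fixed $w$ are quadratic in $\kappa$, whereas powers of $\chi$ would make them linear.

\section{Dispersion relation}
Equations~\eqref{eq:flatO} and \eqref{eq:flatB} can be checked without the long-wave expansion. A flat torus behaves as a two-dimensional incompressible liquid, as flattened drops do~\cite{Takaki1985}. For a mode $e^{i(k\theta-\omega t)}$, with $k\equiv k_\theta$, the potential is a combination of $r^{k}$ and $r^{-k}$. Its values $\phi_j$ on the borders, and the outward displacements $\eta_j$, then satisfy
\begin{align*}
r_o\partial_t\eta_o=k\,\frac{\phi_o\cosh kL-\phi_i}{\sinh kL}\,,\qquad \partial_t\phi_o=-G_or_o\eta_o\,,
\end{align*}
and the same equations with $o\leftrightarrow i$, where $G_j=g_j/r_j+\sigma\eff k^2/(\rho r_j^3)$. As for annular liquid jets~\cite{Meyer1987}, the two interfaces give two branches,
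\begin{align}\label{eq:disp}
\omega^4-k\coth(kL)\,(G_o+G_i)\,\omega^2+k^2G_oG_i=0\,.
\end{align}
The lower, varicose one reads, up to $O(k^6)$,
\begin{align*}
\omega^2=\frac{k^2L}{G_o^{-1}+G_i^{-1}}\left[1-\frac{k^2L^2}{3}(1-3f_of_i)\right].
\end{align*}
Expanding $G_j^{-1}$ and using $1-3f_of_i=f_o^3+f_i^3$, we recover $\omega^2=\Omega_0^2k^2(1-2\beta k^2)$ with exactly the coefficients \eqref{eq:flatO} and \eqref{eq:flatB}, for any curvature.

\section{Soliton profile}
In ref.~\cite{Novkoski2022}, $\gamma$ is always positive, so that the Bond number selects between elevation and depression. This property depends on the groove. For a symmetric profile $b(y)$, with $y=r-R$, and for $\kappa\to0$, eqs.~\eqref{eq:flatB} and \eqref{eq:flatG} give
\begin{align}\label{eq:shape}
\beta=\frac{\kappa^2}{2}\left(\frac13-\Bo\right),\qquad
\gamma=\frac{3}{2w}+\frac{b_{yy}(w)}{2b_y(w)}\,,
\end{align}
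where $\Bo$ is built on the slope $b_y(w)$. The nonlinearity changes sign when the walls flatten fast enough. For instance, a Gaussian groove $b\propto1-\exp[-y^2/(2y_0^2)]$ gives
\begin{align*}
\gamma=\frac{4-w^2/y_0^2}{2w}\,.
\end{align*}
For $w>2y_0$, we thus predict \emph{supersonic depression} solitons if $\Bo<1/3$, and subsonic elevation ones if $\Bo>1/3$. Unlike those due to periodicity, these waves persist in the solitary limit $m\to1$. The quadratic nonlinearity can also be cancelled by adjusting the liquid volume so that $w=2y_0$.

\section{Finite-slope effects}
Near the critical width, $\ell_c/w$ is of order $T^{1/2}$, which is not very small for $\alpha=4.5^\circ$. We therefore compute the next two orders in $T^{1/2}$ for the triangular groove. We do so for $\kappa\to0$, where $M=RS$ and $\Lambda=S/R$, with $S$ the area of the section. Equation~\eqref{eq:meniscus} is then exact, up to terms exponentially small in $w/\ell_c$.

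Let $H$ be the height of the plateau above the apex. The contact lines lie at $y=\pm y_c$, with $y_c=(H-h)/T$. Along one meniscus, $H-z=\ell_c^2\,\dd\psi/\dd s$ gives $\int(H-z)\,\dd y=\ell_c^2\sin\psi_e$. Hence
\begin{align}\label{eq:area}
S=\frac{H^2-H_0^2}{T}\,,\qquad H_0^2=h^2+2T\ell_c^2\sin\psi_e\,.
\end{align}
We now define the half-width precisely as $w=(H-H_0)/T$, and set $\nu=H_0/H$. The half-section $D_+$ ($y>0$) has the same area as the trapezoid $0<y<w$, $Ty<z<H$. Since $P=\rho gH$ and $\dd S/\dd w=2H$, eq.~\eqref{eq:main} yields
\begin{align}\label{eq:straight}
R^2\Omega_0^2=gTw\,\frac{1+\nu}{2}\,,\qquad \gamma=\frac{5+\nu^2}{2w(1+\nu)}\,.
\end{align}

When $w$ increases by one unit, the meniscus is translated along the wall by $\bm e=(1,T)$. Its normal displacement is $\sin\psi+T\cos\psi$. The capillary term $\mathcal C=R^2C/P'$ is thus $\ell_c^2\int(\sin\psi+T\cos\psi)^2\dd s/(TH)$, where the integral runs over half of the surface. Using eq.~\eqref{eq:meniscus} and $\int\cos\psi\,\dd s=y_c$, we get
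\begin{align}\label{eq:C}
\mathcal C=\frac{\ell_c^3}{TH}\Big[&\tfrac43(1-c_e^3)(1-T^2)+4Ts_e\left(1-\tfrac23s_e^2\right)\nonumber\\
&+T^2\left(2-2c_e+y_c/\ell_c\right)\Big].
\end{align}

For the inertial term $\mathcal I=R^2\Lambda I$, we move to the frame of the border by writing $2HR\nabla\Psi=\bm e-\bm u$ in $D_+$. The field $\bm u$ is tangent to the wall and to the free surface, with $u_y=1$ at $y=0$ and $\nabla\cdot\bm u=-2H/S$. The divergence theorem gives $\int_{D_+}\bm u\,\dd A=H(\bar y,\bar z-H/2)$, where $(\bar y,\bar z)$ is the centroid of $D_+$. Therefore
\begin{align}\label{eq:Iexact}
\frac{2H^2}{S}\mathcal I={}&\int_{D_+}|\bm e-\bm u|^2\dd A\nonumber\\
={}&\frac S2-2H\bar y+\int_{D_+}|\bm u|^2\dd A\nonumber\\
&+\left[T^2S/2+TH(H-2\bar z)\right].
\end{align}
The bracket is of relative order $T^2$. The flux of $\bm u$ through a vertical line is $2H/S$ times the area beyond this line, so that $\bm u=O(\ell_c/w)$ in the meniscus. The meniscus shape thus affects $\int|\bm u|^2\dd A$ only at relative order $(\ell_c/w)^3$. To second order, we can replace $D_+$ by the trapezoid, provided that $\bar y$ is corrected.

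In the trapezoid, let $Hx$ be the local depth, with $\nu<x<1$. The flow is horizontal up to $O(T)$, and the flux balance gives $u_y=(x^2-\nu^2)/[(1-\nu^2)x]$. The corresponding value of $\mathcal I$ is $w^2F(\nu)$, with
\begin{align}\label{eq:F}
F(\nu)=\int_\nu^1\frac{(1-x)^2(x+\nu^2)^2}{2(1-\nu)^3(1+\nu)}\,\frac{\dd x}{x}\,.
\end{align}
This integral is elementary, and $F\simeq\frac13-\frac12(1-\nu)$ near $\nu=1$.

The correction to $\bar y$ is only needed for a horizontal substrate. Let $Y=y-y_c$, and consider the liquid in $Y>-Y_0$, with $Y_0\gg\ell_c$. We balance about the contact line the torques of its weight, of the pressures on its base and on the cut, and of surface tension on the cut. This gives
\begin{align*}
\int Y\dd A=-hY_0^2/2+h\ell_c^2-h^3/6\,.
\end{align*}
The rectangle of equal area ends at $Y=-\ell_cc_e$, and has the moment $h(\ell_c^2c_e^2-Y_0^2)/2$. The excess moment is thus $h\ell_c^2(3-s_e^2)/6$, and eq.~\eqref{eq:Iexact} leads to
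\begin{align}\label{eq:I}
\mathcal I=w^2F(\nu)-\frac hH\left(1-\frac{s_e^2}{3}\right)\ell_c^2+O\!\left(\frac{\ell_c^3}{w}\right).
\end{align}

As the groove is symmetric, curvature corrections remain quadratic in $\kappa$ at finite slope. Combining the above results with eq.~\eqref{eq:smallk}, we arrive at
\begin{align}\label{eq:final}
\bar r^2\Omega_0^2&=gTw\,\frac{1+\nu}{2}\left[1+\left(\tfrac13-\Bo\right)\kappa^2\right],\nonumber\\
\gamma&=\frac{5+\nu^2}{2w(1+\nu)}\left(1+\tfrac23\kappa^2\right),\\
2\bar r^2\beta&=\mathcal I\left(1+\tfrac{11}{3}\kappa^2\right)-\mathcal C\left[1+(1+\Bo)\kappa^2\right].\nonumber
\end{align}
Each term has relative errors of order $T^{3/2}$, $\kappa^2T^{1/2}$ and $\kappa^4$.

\section{Soliton width and velocity}
We now apply eq.~\eqref{eq:final} to the experiment of ref.~\cite{Novkoski2022}, with $R=7$\,cm, $\alpha=4.5^\circ$, $\theta_Y=165^\circ$ (the middle of the reported range), $\rho=10^3$\,kg/m$^3$, and $\sigma=72$\,mN/m for pure water. These values give $\ell_c=2.71$\,mm, $H_0=1.984\,\ell_c$, $\sigma\eff=48.5$\,mN/m and $\ell\eff=7.92$\,mm.

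A camera placed above the torus sees the point $\psi=\pi/2$ of the meniscus. Equation~\eqref{eq:meniscus} gives $y/\ell_c=\ln\tan(\psi/4)+2\cos(\psi/2)+\text{const}$, which places this point at $y=w+0.534\,\ell_c$. Together with the shift of eq.~\eqref{eq:shift}, this leads to $\widetilde W=w+0.55$\,mm.

\begin{table}[t]
\caption{KdV coefficients for $R=7$\,cm, from eq.~\eqref{eq:final} with no fitting parameter. In parentheses: ad hoc values from eq.~\eqref{eq:adhoc} with $\sigma_{\rm fit}=60$\,mN/m.}
\label{tab:coef}
\centering
\footnotesize
\setlength{\tabcolsep}{2.5pt}
\begin{tabular}{c|c|c|c|c}
$\widetilde W$ & $\Omega_0$ & $\gamma$ & $10^3\beta$ & $A\Delta^2$\\
(mm) & (rad/s) & (cm$^{-1}$) & & (mm)\\ \hline
10 & 1.19 (1.25) & 1.65 (1.63) & $-4.2$ ($-3.9$) & $-0.31$ ($-0.28$)\\
12 & 1.31 (1.37) & 1.37 (1.43) & $-2.9$ ($-2.4$) & $-0.25$ ($-0.20$)\\
14 & 1.41 (1.48) & 1.18 (1.29) & $-1.3$ ($-0.7$) & $-0.13$ ($-0.07$)\\
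16 & 1.51 (1.59) & 1.04 (1.18) & 0.6 (1.3) & 0.06 (0.13)\\
18 & 1.60 (1.68) & 0.94 (1.10) & 2.7 (3.7) & 0.35 (0.40)\\
20 & 1.68 (1.77) & 0.85 (1.03) & 5.2 (6.4) & 0.73 (0.75)
\end{tabular}
\end{table}

The measured soliton widths were found in ref.~\cite{Novkoski2022} to follow $A\Delta^2=12\beta/\gamma$ with the coefficients of eq.~\eqref{eq:adhoc}. We use this law as a summary of the data, which we have not reanalyzed. Table~\ref{tab:coef} shows that $A\Delta^2$ varies by about $1$\,mm over the experimental range, and that our prediction stays within $0.07$\,mm of it. The two sets of coefficients are thus numerically close in this range, which accounts for the success of the ad hoc model. The predicted $\Omega_0$ is about 5\% lower than the ad hoc one.

\section{Periodicity effects}
In terms of the elliptic nome $p$, a classical identity~\cite{Berndt} gives $\mathcal G=-1+24\sum_{n\geq1}np^{2n}/(1-p^{2n})$. Thus $\mathcal G$ increases from $-1$ to $+\infty$ with $m$, and vanishes once, at $m^*\simeq0.96$. By eq.~\eqref{eq:velocity}, the transition at $m^*$ between subsonic and supersonic waves, identified in ref.~\cite{Novkoski2022}, holds for any groove, provided that $\Omega_0$ is the true long-wave velocity.

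This proviso matters. For $\beta>0$, a subsonic wave lags behind $\Omega_0$ by a fraction smaller than $\beta N_\theta^2$, which is at most about $0.5\%$ in table~\ref{tab:coef} for $N_\theta=1$. This is well below the difference between the two values of $\Omega_0$. The reference velocity should therefore be measured, by extrapolating $\omega/k_\theta$ to $k_\theta=0$. Note also that $N_\theta$ only counts the crests moving in one direction, since $q^+$ and $q^-$ decouple. The two opposite pulses launched by an impact each have $N_\theta=1$, whereas $N_\theta=2$ was used in ref.~\cite{Novkoski2022}.

\section{Critical Bond number}
In a triangular groove, depressions turn into elevations when $\beta$ vanishes. For a flat torus, eq.~\eqref{eq:flatB} gives this threshold for any curvature, and eq.~\eqref{eq:smallk} yields
\begin{align}\label{eq:Boc}
\Bo_c=\tfrac13\left(1+\tfrac73\kappa^2\right)+O(\kappa^4)\,.
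\end{align}
Curvature thus raises the threshold. A finite slope lowers it. Indeed, to first order in $\varepsilon=Tw/h$, we have $\mathcal I=w^2(1-3\varepsilon/2)/3$ and $\mathcal C=\ell\eff^2(1-\varepsilon)$. For $\theta_Y=\pi$ and $\kappa\to0$, $\varepsilon\simeq\sqrt{T/2}$ at threshold, so that
\begin{align}\label{eq:BocT}
\Bo_c=\tfrac13\left(1-\sqrt{T/8}\right)+O(T)\,.
\end{align}
This square root is consistent with the strong dependence on $\alpha$ found numerically for straight cylinders~\cite{LeDoudic2021}.

Very close to threshold, the next dispersive term matters. A small wave with $N_\theta$ crests has a second harmonic proportional to $\gamma/[2\omega(N_\theta)-\omega(2N_\theta)]$. Its profile therefore reverses at the Wilton resonance~\cite{Wilton1915}, where this denominator vanishes. For $\Bo\simeq1/3$ and small $\kappa k$, eq.~\eqref{eq:disp} gives $\omega=\Omega_0k(1-\beta k^2+\kappa^4k^4/90)$. The resonance lies at $\beta=\kappa^4N_\theta^2/18$, that is, at
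\begin{align}
\Bo=\frac13+\frac{7-N_\theta^2}{9}\,\kappa^2\,.
\end{align}
On a ring, the transition thus depends on the number of crests. For $N_\theta=1$ and $\kappa=0.2$, it differs from eq.~\eqref{eq:Boc} by only about 1\%.

For the experimental parameters, $\beta$ in eq.~\eqref{eq:final} vanishes at $w=14.9$\,mm. The critical outer radius is then $R_o^c=8.54$\,cm, to be compared with the measured $8.40\pm0.02$\,cm~\cite{Novkoski2022}. The critical width $R_o^c-R$ is thus overestimated by 10\%, which exceeds the experimental uncertainty. The ad hoc model, which uses a measured tension, is closer ($8.43$\,cm is quoted in ref.~\cite{Novkoski2022}). The gap may come from the terms omitted in eq.~\eqref{eq:final}, from contact-line pinning, or from a surface tension below that of pure water. The two descriptions separate clearly at larger radii. For $R\to\infty$, we predict a transition at $\widetilde W\simeq17$\,mm, whereas eq.~\eqref{eq:adhoc} gives $22$\,mm.

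\section{Conclusion}
We derived the periodic KdV equation of a torus of fluid from the Euler equations with gravity, capillarity and free contact lines. Its coefficients are fixed by the static meniscus, and are explicit for a flat torus. The effective surface tension and the critical Bond number are now computed, together with the effects of curvature and slope on the threshold. The theory recovers the empirical soliton widths with no fitting parameter. It also makes predictions that differ from the ad hoc model: a smaller critical width for large tori, a transition that depends on the number of crests, and a reversal of the soliton profile in grooves with flattening walls. Contact-line dissipation remains to be included. Since the groove shape and the liquid volume tune the signs of both nonlinearity and dispersion, a torus of fluid could also give access to regimes dominated by cubic nonlinearity in a periodic geometry.

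\end{document}
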